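\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}[thmx]

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal{C}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Cyclic}{Cyclic}
\DeclareMathOperator{\Short}{ShortC}

\title[Effective conjugacy separability of wreath products]{A short proof of effective conjugacy separability for wreath products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferov and Pengitore determined when a restricted wreath product $A\wr B$ is $\C$-conjugacy separable, for $\C$ an extension-closed pseudovariety of finite groups, and bounded its conjugacy depth function. We give a short, self-contained proof of their theorem. The resulting bounds are explicit and imply the original ones, and they involve neither the residual girth nor the conjugator length function of $B$. As an application, we obtain a single asymptotic upper bound for all wreath products of a finitely generated abelian group with a finitely generated nilpotent group.
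\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite quotients are among the most accessible sources of information about an infinite group. A group is \textbf{residually finite} if its finite quotients tell its elements apart, and \textbf{conjugacy separable} if they tell its conjugacy classes apart. It is \textbf{cyclic subgroup separable} if they detect whenever an element lies outside a cyclic subgroup. This note concerns conjugacy separability of restricted wreath products, and the size of the quotients that witness it.

\subsection{Motivation}
Mostowski \cite{mostowski} observed that a search through finite quotients solves the conjugacy problem in a finitely presented conjugacy separable group. The conjugacy depth function measures how far this search must go. It was introduced by Lawton, Louder, and McReynolds \cite{LLM}, following the work of Bou-Rabee \cite{bourabee} on residual finiteness.

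The residually finite wreath products were characterised by Gruenberg \cite{gruenberg}, and the conjugacy separable ones by Remeslennikov \cite{remeslennikov}. Ferov and Pengitore \cite{FP} made Remeslennikov's arguments effective and extended them to quotients in a prescribed class $\C$. They later found much sharper bounds when both factors are abelian \cite{FP2}. With Bishop, they also extended the characterisation to hereditary conjugacy separability \cite{BFP}. Our aim is to derive the whole of the main theorem of \cite{FP} from three elementary lemmas.

\subsection{Statement of the main result}
Fix an \textbf{extension-closed pseudovariety of finite groups} $\C$, that is, a nonempty class of finite groups closed under subgroups, quotients, finite direct products, and extensions. The prefix ``$\C$-'' means that only quotients in $\C$ are allowed. We write $\Conj_H$ and $\Cyclic_H$ for the depth functions of $\C$-conjugacy separability and $\C$-cyclic subgroup separability of a group $H$; see Section~\ref{sec:quantifying}.

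\begin{thmx}\label{thm:A}
Let $A$ and $B$ be $\C$-conjugacy separable groups with $A\neq 1$. Then $A\wr B$ is $\C$-conjugacy separable if and only if $B\in\C$, or $A$ is abelian and $B$ is $\C$-cyclic subgroup separable.
\end{thmx}

The hypothesis $A\neq1$ is tacit in \cite{FP} and explicit in the restatement in \cite{BFP}. Only the ``only if'' direction uses it, and there it is needed: if $\C$ is the class of finite $2$-groups, then $1\wr\mathbb Z=\mathbb Z$ is $\C$-conjugacy separable although $3\mathbb Z$ is not $\C$-separable.

\begin{thmx}\label{thm:B}
Let $A$ and $B$ be $\C$-conjugacy separable groups with finite generating sets $S_A$ and $S_B$, and generate $A\wr B$ by $S_A\cup S_B$.
\begin{itemize}
\item[(i)] If $B\in\C$, then $\Conj_{A\wr B}(n)\leq |B|\cdot\Conj_A(n)^{|B|^2}$.
\item[(ii)] Suppose that $A$ is abelian and $B$ is $\C$-cyclic subgroup separable, and put $\Theta(n)=\Cyclic_B(6n)^{2n^2}$. Then
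\[
\Conj_{A\wr B}(n)\leq\max\left\{\Conj_B(n),\ \Theta(n)\cdot\Conj_A(n)^{\Theta(n)^2}\right\}.
\]
\item[(iii)] If in (ii) the group $A$ is finite, then
\[
\Conj_{A\wr B}(n)\leq\max\left\{\Conj_B(n),\ \Theta(n)\cdot|A|^{\Theta(n)}\right\}.
\]
\end{itemize}
\end{thmx}

The bounds in \cite{FP} involve two further functions. The residual girth $\RG_B(n)$ is the least order of a $\C$-quotient of $B$ into which the ball of radius $n$ injects. The function $\Short_B(n)$ is the largest length of a shortest conjugator between conjugate elements of that ball. Put
\[
\Phi(n)=\Short_B(n)+n,\qquad \Psi(n)=\RG_B(\Phi(n))\cdot\Cyclic_B(\Phi(n))^{\Phi(n)^2}.
\]

\begin{corx}\label{cor:FP}
In cases (i), (ii), and (iii) of Theorem~\ref{thm:B} we have, respectively,
\begin{align*}
\Conj_{A\wr B}(n)&\preceq \Conj_A(n)^{|B|^3},\\
\Conj_{A\wr B}(n)&\preceq \max\left\{\Conj_B(n),\ \bigl(\Psi(n)\cdot\Conj_A(\Psi(n)\cdot n)\bigr)^{\Psi(n)^3}\right\},\\
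\Conj_{A\wr B}(n)&\preceq \max\left\{\Conj_B(n),\ \Psi(n)\cdot 2^{\Psi(n)}\right\}.
\end{align*}
\end{corx}

Theorem~\ref{thm:A} and Corollary~\ref{cor:FP} together give Theorems A and B of \cite{FP}.

As in \cite{FP}, we first make $B$ finite and then make $A$ finite. The main saving is in the first step. In \cite{FP}, an element $fb$ is treated separately according to whether $b=1$, $f=1$, or neither. In the last case the two given elements are conjugated to have the same $B$-component and are brought to a reduced form. Three subcases then control all translations between their supports, together with the centraliser of $b$. This is where $\Short_B$ and $\RG_B$ enter.

We instead keep one nonzero sum of $f$ over a coset $\gen b s$ from vanishing in the quotient. Any conjugator in the quotient can then be changed into one whose $B$-component is the image of some $st^{-1}$, with $t$ in the support of the other element. These at most $n$ candidates are known before the quotient is chosen. Each is excluded by preserving one inequality in $B$ or one more coset sum. When $B$ is finite, we simply take all elements of $B$ as candidates, so no transfer between open subgroups is needed.

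The ingredients are classical, although we prove them all. Lemma~\ref{lem:criterion} is a form of the conjugacy criterion of Matthews \cite{matthews}, and versions of it appear in \cite{FP}. The idea of Lemma~\ref{lem:candidates}, that conjugators can be read off from supports, comes from Matthews' work on the conjugacy problem and its quantitative refinements by Vassileva \cite{vassileva} and Sale \cite{sale}. The projection onto $A\wr(B/N)$ and the argument forcing $A$ to be abelian are due to Gruenberg \cite{gruenberg}. The pair of elements used to force cyclic subgroup separability is the one in \cite{FP}. Our contribution is the observation that Lemma~\ref{lem:candidates}, applied \emph{in the quotient}, replaces the reductions and the case analysis.

\subsection{Applications}
For $A$ abelian and $B$ nilpotent, \cite[Theorem C]{FP} gives the upper bound $n^{n^{n^d}}$, or $2^{n^{n^d}}$ if $A$ is finite, where $d$ depends on $B$. Removing $\Short_B$ removes this dependence.

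\begin{thmx}\label{thm:C}
Let $\C$ be the class of all finite groups. If $A$ is a finitely generated abelian group and $B$ is a finitely generated nilpotent group, then $\Conj_{A\wr B}(n)\preceq 2^{n^{n^2}}$.
\end{thmx}

\subsection{Organisation of the paper}
Section~\ref{sec:quantifying} defines the depth functions, and Section~\ref{sec:wreath} contains the three lemmas. Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:FP} are proved in Section~\ref{sec:separating}, without appeal to outside results. Theorem~\ref{thm:C} is deduced in Section~\ref{sec:nilpotent}.

\subsection{Notation}
We write $x\sim_H y$ if $x=hyh^{-1}$ for some $h\in H$. Word length is denoted by $\|\cdot\|$. For nondecreasing functions, $\alpha\preceq\beta$ means that there is $C\in\mathbb N$ with $\alpha(n)\leq C\beta(Cn)$ for all $n\geq1$.

\section{Quantifying $\C$-separability}\label{sec:quantifying}

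For a group $H$, let $\NC(H)$ be the set of normal subgroups $N$ with $H/N\in\C$. The group $H/(N_1\cap N_2)$ embeds in $H/N_1\times H/N_2$. Hence $\NC(H)$ is closed under finite intersections, and the index of an intersection is at most the product of the indices.

\begin{definition}
A \textbf{test} in $H$ is a pair $(v,w)$ of elements of $H$ with $v\notin\gen w$; we allow $w=1$. A normal subgroup $N$ \textbf{passes} this test if $v\notin\gen wN$.
\end{definition}

The group $H$ is \textbf{$\C$-cyclic subgroup separable} if every test is passed by some $N\in\NC(H)$. It is \textbf{$\C$-conjugacy separable} if every pair of non-conjugate elements remains non-conjugate modulo some $N\in\NC(H)$. In the latter case the members of $\NC(H)$ have trivial intersection, so a finite $\C$-conjugacy separable group belongs to $\C$.

Suppose that $H$ is finitely generated and has the relevant property. Then $\Cyclic_H(n)$, respectively $\Conj_H(n)$, is the least integer $D\geq1$ such that $N$ above can be chosen of index at most $D$ whenever both members of the pair have length at most $n$. These functions are nondecreasing. A change of finite generating set changes lengths by a bounded factor, and so changes these functions only up to $\preceq$ in both directions. Taking intersections gives the following.

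\begin{remark}\label{rem:tests}
In a $\C$-cyclic subgroup separable group $H$, any $k$ tests are passed by a single $N\in\NC(H)$. If $H$ is finitely generated and all entries of the tests have length at most $\ell$, we may take $[H:N]\leq\Cyclic_H(\ell)^k$.
\end{remark}

\section{Wreath products}\label{sec:wreath}

From now on $G=A\wr B=L\rtimes B$, where $L$ is the group of finitely supported functions $B\to A$. For $c\in B$ and $f\in L$, the conjugate ${}^cf=cfc^{-1}$ is the function $u\mapsto f(c^{-1}u)$. We identify $A$ with the group of functions supported in $\{1\}$. When we write $x=fb$, it is understood that $f\in L$ and $b\in B$.

In a word over $S_A\cup S_B$, each letter from $S_A^{\pm1}$ contributes to just one coordinate, namely the product of the letters from $S_B^{\pm1}$ preceding it. So $\|fb\|\leq n$ implies
\begin{equation}\label{eq:length}
\|u\|\leq n\ \text{ for all } u\in\{b\}\cup\supp f,\qquad |\supp f|\leq\sum_{u\in B}\|f(u)\|\leq n.
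\end{equation}

\subsection{Quotients of wreath products}
For $K\unlhd A$, reducing values modulo $K$ maps $G$ onto $(A/K)\wr B$. This group lies in $\C$ if $A/K$ and $B$ do.

When $A$ is abelian we write $A$ and $L$ additively, and put $f[X]=\sum_{u\in X}f(u)$ for $X\subseteq B$. Let $N\unlhd B$, and denote images in $\bar B=B/N$ by bars. For $f\in L$, define $\bar f\colon\bar B\to A$ by $\bar f(\bar u)=f[Nu]$. The map $f\mapsto\bar f$ is additive and respects the action of $B$. Thus $fb\mapsto\bar f\bar b$ is a surjective homomorphism
\[
G\to\bar G=A\wr\bar B=\bar L\rtimes\bar B .
\]
Note that $\supp\bar f$ is contained in the image of $\supp f$.

\begin{lemma}\label{lem:sum}
Let $A$ be abelian, $h\in L$, and $b,r\in B$. If $N$ passes every test in
\[
T(h,b,r)=\{(ur^{-1},b)\mid u\in\supp h,\ u\notin\gen br\},
\]
then $\bar h[\gen{\bar b}\bar r]=h[\gen br]$.
\end{lemma}

\begin{proof}
By definition, $\bar h[\gen{\bar b}\bar r]=h[\gen bNr]$. The hypothesis says that $\gen bNr$ and $\gen br$ contain the same points of $\supp h$.
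\end{proof}

\subsection{Conjugacy criteria}
If $x=fb$ and $b$ has finite order $m$, put
\[
P_x(t)=f(b^mt)f(b^{m-1}t)\cdots f(bt)\qquad(t\in B).
\]

\begin{lemma}\label{lem:criterion}
Let $x=fb$ and $y=gd$.
\begin{itemize}
\item[(i)] If $B$ is finite, then $x\sim_Ly$ if and only if $b=d$ and $P_x(t)\sim_AP_y(t)$ for all $t\in B$.
\item[(ii)] If $A$ is abelian, then $x\sim_Ly$ if and only if $b=d$ and $f[\gen bt]=g[\gen bt]$ for all $t\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h\in L$, the equation $hxh^{-1}=y$ says that $b=d$ and
\begin{equation}\label{eq:recursion}
h(u)=g(u)\,h(b^{-1}u)\,f(u)^{-1}\quad\text{for all }u\in B.
\end{equation}

(i) We can solve \eqref{eq:recursion} on each coset $\gen bt$ separately. A choice of $h(t)$ determines $h(bt),\dots,h(b^mt)$ in turn, and the last of these is $P_y(t)h(t)P_x(t)^{-1}$. Since $b^mt=t$, we obtain a solution on the coset exactly when this equals $h(t)$, that is, when $h(t)$ conjugates $P_x(t)$ to $P_y(t)$.

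(ii) Here \eqref{eq:recursion} is solvable exactly when $g-f$ lies in the subgroup $I=\{h-{}^bh\mid h\in L\}$. Every element of $I$ has sum zero over each coset $\gen bt$. Conversely, modulo $I$ a value can be moved from $u$ to $b^{\pm1}u$. So every element of $L$ is congruent modulo $I$ to a function with the same coset sums and at most one support point in each coset. If the sums vanish, that function is zero.
\end{proof}

\begin{lemma}\label{lem:candidates}
Let $A$ be abelian, let $x=fb$ and $y=gd$ be conjugate in $G$, and suppose that $f[\gen bs]\neq0$. Then there is $t\in\supp g$ such that
\[
x\sim_L(st^{-1})\,y\,(st^{-1})^{-1}.
\]
\end{lemma}

\begin{proof}
Write $x=zyz^{-1}$ with $z\in Lc$ and $c\in B$. Then $x\sim_Lcyc^{-1}$, so $({}^cg)[\gen bs]\neq0$ by Lemma~\ref{lem:criterion}(ii). Hence $ct=b^ks$ for some $t\in\supp g$ and $k\in\mathbb Z$. The element $x^{-k}z$ also conjugates $y$ to $x$, and it lies in $Lb^{-k}c=Lst^{-1}$.
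\end{proof}

\section{Separating conjugacy classes}\label{sec:separating}

In the next two propositions, finite generation of $A$ and $B$ is assumed only for the assertions that involve word length.

\subsection{Effective $\C$-conjugacy separability when $B\in\C$}

\begin{proposition}\label{prop:finite}
Let $A$ be $\C$-conjugacy separable, let $B\in\C$, and suppose that $x\not\sim_Gy$. Then $x$ and $y$ remain non-conjugate in a quotient of $G$ that lies in $\C$. If $\|x\|,\|y\|\leq n$, this quotient can be chosen of order at most $|B|\cdot\Conj_A(n)^{|B|^2}$.
\end{proposition}

\begin{proof}
For $c\in B$ put $y_c=cyc^{-1}$, so that $x\not\sim_Ly_c$. If $x$ and $y_c$ have different $B$-components, put $K_c=A$. Otherwise Lemma~\ref{lem:criterion}(i) gives $t$ with $P_x(t)\not\sim_AP_{y_c}(t)$, and we choose $K_c\in\NC(A)$ modulo which these two elements remain non-conjugate.

Let $K=\bigcap_{c\in B}K_c$. By Lemma~\ref{lem:criterion}(i) applied to $(A/K)\wr B\in\C$, no element of $(A/K)^B$ conjugates the image of any $y_c$ to that of $x$. Every element of $(A/K)\wr B$ has the form $hc$ with $h\in(A/K)^B$ and $c\in B$, so the images of $x$ and $y$ are not conjugate.

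Conjugation by $c$ only permutes the values of a function. So if $\|x\|,\|y\|\leq n$, then $P_x(t)$ and $P_{y_c}(t)$ have length at most $n$ by \eqref{eq:length}. We may therefore take $[A:K_c]\leq\Conj_A(n)$, and then
\[
|(A/K)\wr B|=|B|\cdot[A:K]^{|B|}\leq|B|\cdot\Conj_A(n)^{|B|^2}.\qedhere
\]
\end{proof}

\subsection{Effective $\C$-conjugacy separability when $A$ is abelian}

\begin{proposition}\label{prop:abelian}
Let $A$ be abelian and let $B$ be $\C$-cyclic subgroup separable. Suppose that $x=fb$ and $y=gd$ satisfy $x\not\sim_Gy$ and $x\not\sim_Lb$. Then $x$ and $y$ remain non-conjugate in $A\wr(B/N)$ for some $N\in\NC(B)$. If $\|x\|,\|y\|\leq n$, we may take $[B:N]\leq\Theta(n)=\Cyclic_B(6n)^{2n^2}$.
\end{proposition}

\begin{proof}
As $x\not\sim_Lb$, Lemma~\ref{lem:criterion}(ii) gives a coset with $f[\gen bs]\neq0$. It meets $\supp f$, so we may take $s\in\supp f$. For each $t\in\supp g$, write
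\[
y_t=(st^{-1})\,y\,(st^{-1})^{-1}=g_td_t,
\]
and define a set $T_t$ of tests as follows. If $d_t\neq b$, put $T_t=\{(d_tb^{-1},1)\}$. If $d_t=b$, then $x\not\sim_Ly_t$ and Lemma~\ref{lem:criterion}(ii) give $r_t\in\supp(f-g_t)$ with $(f-g_t)[\gen br_t]\neq0$. In this case put $T_t=T(f-g_t,b,r_t)$.

By Remark~\ref{rem:tests}, some $N\in\NC(B)$ passes all tests in $T(f,b,s)$ and in the sets $T_t$. Lemma~\ref{lem:sum} gives $\bar f[\gen{\bar b}\bar s]\neq0$. Likewise, for each $t$ we have $\bar d_t\neq\bar b$ or $(\bar f-\bar g_t)[\gen{\bar b}\bar r_t]\neq0$. Hence, by Lemma~\ref{lem:criterion}(ii),
\[
\bar x\not\sim_{\bar L}\bar y_t\quad\text{for all }t\in\supp g .
\]
Every point of $\supp\bar g$ is the image of some $t\in\supp g$. So Lemma~\ref{lem:candidates}, applied in $\bar G$, shows that $\bar x$ and $\bar y$ are not conjugate.

Now let $\|x\|,\|y\|\leq n$. By \eqref{eq:length}, the set $T(f,b,s)$ has at most $n-1$ elements, and there are at most $n$ sets $T_t$, each with at most $2n-1$ elements. This makes fewer than $2n^2$ tests. Since $\|st^{-1}\|\leq2n$, we have $\|d_t\|\leq5n$, and every point of $\supp(f-g_t)$ has length at most $3n$. All entries of the tests thus have length at most $6n$, and Remark~\ref{rem:tests} gives the bound.
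\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
\emph{Sufficiency and bounds.} If $B\in\C$, we apply Proposition~\ref{prop:finite}. So let $A$ be abelian, let $B$ be $\C$-cyclic subgroup separable, and let $x=fb$ and $y=gd$ be non-conjugate. For the bounds, assume also that $\|x\|,\|y\|\leq n$.

If $x\sim_Lb$ and $y\sim_Ld$, then $b\not\sim_Bd$. In this case $x$ and $y$ remain non-conjugate in a $\C$-quotient of $G/L=B$, which can be chosen of order at most $\Conj_B(n)$.

Otherwise we may assume by symmetry that $x\not\sim_Lb$. Proposition~\ref{prop:abelian} gives $\bar B\in\C$, of order at most $\Theta(n)$, such that $\bar x$ and $\bar y$ are not conjugate in $A\wr\bar B$. They have length at most $n$ with respect to $S_A$ and the image of $S_B$. By Proposition~\ref{prop:finite}, they remain non-conjugate in a $\C$-quotient, of order at most $\Theta(n)\cdot\Conj_A(n)^{\Theta(n)^2}$. If $A$ is finite, then $A\in\C$, and we can instead use $A\wr\bar B$ itself, which has order at most $\Theta(n)\cdot|A|^{\Theta(n)}$.

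\emph{Necessity.} Suppose that $G$ is $\C$-conjugacy separable, $A\neq1$, and $B\notin\C$. As $B$ is $\C$-conjugacy separable, it must be infinite. So each $M\in\NC(G)$ contains some $t\in B\setminus\{1\}$. For $a,a'\in A$, the elements $a$ and $ta't^{-1}$ have disjoint supports and commute, so $a$ and $a'$ commute modulo $M$. Since the subgroups $M$ have trivial intersection, $A$ is abelian.

Now let $(c,b)$ be a test in $B$. Choose $0\neq a\in A$, and put
\[
x=aca^{-1}c^{-1}b=(a-{}^ca)\,b .
\]
We have $(a-{}^ca)[\gen b]=a\neq0$, so Lemma~\ref{lem:candidates} with $g=0$ shows that $x\not\sim_Gb$. Choose $M\in\NC(G)$ modulo which $x$ and $b$ remain non-conjugate. If $c\in b^kM$ for some $k$, then $x$ is congruent modulo $M$ to $(a-{}^{b^k}a)\,b$. That element is conjugate to $b$ by Lemma~\ref{lem:criterion}(ii), a contradiction. Hence $M\cap B\in\NC(B)$ passes the test, and $B$ is $\C$-cyclic subgroup separable.
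\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FP}]
The first bound is immediate from Theorem~\ref{thm:B}(i). Since $\Phi(m)\geq m$, we have $\Psi(m)\geq\Cyclic_B(m)^{m^2}$, and therefore
\begin{equation}\label{eq:compare}
\Theta(n)^k\leq\Psi(6kn)\quad\text{for all integers }k,n\geq1 .
\end{equation}
The second bound follows from Theorem~\ref{thm:B}(ii) and the case $k=1$, by monotonicity.

The third bound is clear if $B=1$, as $G$ is then finite. Otherwise a test $(v,1)$ with $v$ a nontrivial generator of $B$ shows that $\Theta(n)\geq2$ for $n\geq1$. Choose $j\in\mathbb N$ with $|A|\leq2^j$, and put $m=6(j+1)n$. By \eqref{eq:compare}, both $\Theta(n)$ and $j\,\Theta(n)$ are at most $\Theta(n)^{j+1}\leq\Psi(m)$. Hence $\Theta(n)\cdot|A|^{\Theta(n)}\leq\Psi(m)\cdot2^{\Psi(m)}$, and we apply Theorem~\ref{thm:B}(iii).
\end{proof}

\section{Wreath products of nilpotent groups}\label{sec:nilpotent}

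In this section $\C$ is the class of all finite groups. We use two results of Der\'e and Pengitore: for a finitely generated nilpotent group $B$, both $\Cyclic_B$ \cite{DP1} and $\Conj_B$ \cite{DP2} are bounded above by polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
These results apply to both $A$ and $B$. So there is an integer $e\geq1$ such that $\Conj_A(n)$, $\Conj_B(n)$, and $\Cyclic_B(6n)$ are at most $(2n)^e$ for all $n\geq1$. Then $\Conj_A(n)$, $\Conj_B(n)$, and $\Theta(n)$ are at most $E=(2n)^{2en^2}$. With $m=8en$, Theorem~\ref{thm:B}(ii) gives
\[
\Conj_{A\wr B}(n)\leq E^{1+E^2}\leq2^{E^4}\leq2^{m^{m^2}}.\qedhere
\]
\end{proof}

\section{Final comments}
In the proof of sufficiency, $\C$-conjugacy separability of $B$ was used only for pairs of elements that are both conjugate into $B$. For all other pairs, the size of the quotient is controlled by $\Conj_A$ and $\Cyclic_B$ alone. We do not claim that the bounds are optimal; for abelian $A$ and $B$, those of \cite{FP2} are considerably better.

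\end{document}
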